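\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{statement}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\dup{\operatorname{dup}}

\title{Universality of the inverse problem for electrical networks on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For resistor networks in a disk, response matrices are characterized by signs of minors, and the response matrix of a critical network determines its conductances. We show that this theory breaks down on the cylinder, and on every other compact orientable surface with boundary. Recognizing response matrices is NP-hard. For a given critical graph, it is complete for the existential theory of the reals. The set of conductances with a given response can be the interior of any compact stably parallelizable manifold. All of this is caused by identifying two boundary vertices of a circular planar network.
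\end{abstract}
\maketitle

\section{Introduction}

A resistor network can be examined from the outside by imposing voltages at its boundary vertices, or \emph{nodes}, and measuring the resulting currents. The measurements make up its \emph{response matrix}. The inverse (Dirichlet-to-Neumann) problem asks which matrices occur, and which conductances produce a given one. In a disk it was solved by Colin de Verdi\`ere, Gitler and Vertigan \cite{CdV,dVGV} and by Curtis, Ingerman and Morrow \cite{CIM}.

\begin{statement}
The following hold for networks in a disk.
\begin{enumerate}
\item A symmetric matrix with zero row sums is a response matrix if and only if its circular minors are nonnegative.
\item Every response matrix comes from a critical graph, which is unique up to star-triangle transformations.
\item On a critical graph, the response matrix determines the conductances.
\end{enumerate}
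\end{statement}

The test in (1) can be carried out, and the graph in (2) found, in polynomial time. Lam and Pylyavskyy \cite{LP} raised the problem of extending this theory to other surfaces; see also Kenyon \cite{Ken}. They treated the cylinder after enlarging the data to the \emph{universal response matrix}, which also records how the current winds. They discovered the electrical $R$-matrix, conjectured that it accounts for all non-uniqueness on critical graphs, and proved this for a basic family of networks.

A measurement at the nodes does not see winding. In this paper we study the ordinary response matrix, and we show that for it the disk is the only orientable surface with a tractable theory. Throughout, $\Sigma$ is a fixed compact connected orientable surface with nonempty boundary, \emph{other than the disk}. The cylinder is the simplest case. Our first result concerns (1).

\begin{theorem}\label{T:recognition}
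Given nodes on $\partial\Sigma$ and a rational matrix $M$, it is NP-hard to decide whether $M$ is the response matrix of some network in $\Sigma$ with these nodes.
\end{theorem}

So, unless $\mathrm{NP}=\mathrm{coNP}$, these matrices are not described by any efficiently recognizable family of sign conditions on minors.

Our other results concern (3), where the graph $H$ is known. Write $F(H,M)$ for the set of positive conductances on $H$ with response matrix $M$. Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\R$.

\begin{theorem}\label{T:recovery}\
\begin{enumerate}
\item[(a)] Given a critical graph $H$ in $\Sigma$ and a rational matrix $M$, it is $\exists\R$-complete to decide whether $F(H,M)$ is nonempty.
\item[(b)] From a Boolean formula in conjunctive normal form one can compute, in polynomial time, a critical graph $H$ and a rational matrix $M$ such that $|F(H,M)|$ is the number of satisfying assignments. In particular, it is coNP-hard to decide whether a response matrix of a critical graph determines the conductances.
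\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:universal}
Let $Y$ be a compact stably parallelizable smooth manifold, with or without boundary. There are a critical graph $H$ in $\Sigma$ and a rational matrix $M$ such that $F(H,M)$ is diffeomorphic to the interior of $Y$.
\end{theorem}

Thus $F(H,M)$ can be any closed orientable surface or $3$-manifold, or any exotic sphere. It can have the homotopy type of any finite simplicial complex. The hypothesis on $Y$ is the natural one, since wherever the response map has locally constant rank its fibers are manifolds with trivial normal bundle.

These theorems do not conflict with the conjecture of \cite{LP}. On the cylinder, the universal response matrix determines the conductances of our graphs uniquely (Remark \ref{R:cover}). All the complexity is created by forgetting the winding.

\medskip

The networks we use are \emph{pinched}: they come from a circular planar network by identifying two nodes. In Section \ref{S:pinch} we show that their inverse problem takes the form
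\begin{equation}\label{E:intro}
\Omega\xi+E\eta=\kappa,\qquad \xi_b\eta_b=s_{b-1}+s_b,\qquad \xi,\eta,s\ge0 .
\end{equation}
Here $E$ is a diagonal matrix of signs, $\kappa$ is an arbitrary vector, and $\Omega$ is a skew-symmetric matrix computed from the data. Total positivity restricts $\Omega$ severely. Nevertheless, we prove in Section \ref{S:adm} that the possible $\Omega$ are stable under a totally nonnegative semigroup, and that their limits realize every nonnegative subspace of even dimension. In Section \ref{S:sim} we use two nearly equal nonnegative subspaces to impose arbitrary linear relations, and so simulate any quadratic system. The theorems are deduced in Section \ref{S:proofs}.

\medskip

Earlier work on the ordinary response matrix outside the disk consists mainly of examples and sufficient conditions. Esser \cite{Ess} studied annular networks of rays and circles. Lovejoy \cite{Lov} and French and Pan \cite{FP} analyzed networks whose inverse problem has $2$ or $2^n$ solutions. Jekel \cite{Jek} gave general sufficient conditions for recoverability, and Alexandr, Burks, Chepuri and Commins \cite{ABCC} treated the punctured disk. We know of no earlier hardness or universality theorem for networks on a fixed surface.

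Several of our tools have known ancestors. Lemma \ref{L:axis} is a variant of the central minor test of Kenyon and Wilson \cite{KW}. The passage to $\Omega$ is in the spirit of the twist map of \cite{BFZ}. The deformations in Proposition \ref{P:semigroup} remove boundary edges and spikes, as in \cite{CIM,LP2}. The model for our statements is Mn\"ev's universality theorem \cite{Mn}, and Taylor expansion at a very small scale was used to prove $\exists\R$-hardness by Miltzow and Schmiermann \cite{MS}.

\section{Electrical networks and total positivity}

\subsection{Response matrices}
A \emph{network} is a finite graph with positive conductances on its edges and a set of nodes meeting every component. Its response matrix is the Schur complement of the Kirchhoff matrix onto the nodes, with the sign convention of \cite{LP}. It is symmetric and has zero row sums. An off-diagonal entry is nonnegative, and it is positive exactly when the two nodes are joined by a path through no other node. The diagonal is redundant, so we work with \emph{arrays}, that is, symmetric matrices whose diagonal is ignored.

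A network \emph{in} a surface is an embedded network that meets the boundary exactly in its nodes. As in \cite{LP}, its graph is \emph{critical} if, in the universal cover, the wires of the medial graph are simple and not closed, and any two cross at most once.

\subsection{Total positivity}
A matrix is \emph{totally positive} (TP) or \emph{totally nonnegative} (TN) if all its minors are positive or nonnegative, respectively. We use the following classical facts; see \cite{And,Pin}.
\begin{enumerate}
\item[(T1)] An invertible TN matrix has positive principal minors.
\item[(T2)] A matrix is TP if its minors in consecutive rows and consecutive columns are positive.
\item[(T3)] An upper unitriangular matrix is TN if, for each $j$, all $j\times j$ minors in its first $j$ rows are positive. A TN upper unitriangular matrix is a product of matrices $I+c\,e_be_{b+1}^T$ with $c\ge0$.
\item[(T4)] The matrix $G_\tau=(\tau^{(i-j)^2})$ is TP for $0<\tau<1$. The $(i,j)$ entry of the inverse of a TP matrix has strict sign $(-1)^{i+j}$.
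\end{enumerate}
Let $E$ be the diagonal matrix with $E_{bb}=(-1)^b$. A subspace $U\subset\R^n$ is \emph{nonnegative} if it is the row span of a full rank matrix with nonnegative maximal minors. This property is preserved by right multiplication by an invertible TN matrix, by inserting zero coordinates, and by the duality $U\mapsto EU^\perp$. It is also preserved by the map $\dup(u_1,u_2,\dots)=(u_1,u_1,u_2,u_2,\dots)$.

\begin{lemma}\label{L:flag}
Every nonnegative subspace belongs to a complete flag $U_1\subset\dots\subset U_n$ of nonnegative subspaces. For any such flag and $0<\tau<1$, there is a TN upper unitriangular matrix whose first $j$ rows span $U_jG_\tau$ for every $j$.
\end{lemma}

\begin{proof}
Setting to zero the last coordinate that does not vanish on $U$ gives a nonnegative hyperplane in $U$. By duality we can also go up one dimension. By the Cauchy--Binet formula, all Pl\"ucker coordinates of $U_jG_\tau$ are positive. So the flag $(U_jG_\tau)$ is spanned by the rows of an upper unitriangular matrix, and (T3) applies.
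\end{proof}

\subsection{Networks in a disk}
Let $\Lambda$ be an array indexed by nodes on a circle. Suppose that $i_1,\dots,i_k,j_k,\dots,j_1$ are distinct nodes in circular order, and put $A=\{i_a\}$ and $B=\{j_a\}$. The determinant $[A|B]=\det(\Lambda_{i_aj_b})$ is a \emph{circular minor}. We call $\Lambda$ \emph{circular nonnegative} or \emph{circular positive} if all circular minors are nonnegative or positive. A \emph{cut matrix} is a submatrix $\Lambda_{A,B}$ in which $A$ and $B$ are disjoint arcs, with at most one node in each of the two gaps between them.

\begin{theorem}[\cite{CIM,dVGV,CM}]\label{T:disk}\
\begin{enumerate}
\item[(a)] An array is the response of a network in the disk if and only if it is circular nonnegative. In that case it is the response of a critical graph.
\item[(b)] For a critical graph $G$, the response map is a diffeomorphism from the positive conductances onto the set of circular nonnegative arrays with a prescribed set of vanishing circular minors. This set depends only on how the wires of $G$ pair their endpoints. It is empty when the pairing is antipodal.
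\item[(c)] \textup{(Cut-point lemma.)} The ranks of the cut matrices determine the number of wires with both ends in any given boundary interval, and hence determine the pairing.
\end{enumerate}
\end{theorem}

The formula in (c) is explicit, so $G$ can be computed from the ranks in polynomial time by drawing the wires as chords.

Place the nodes at the vertices of a regular polygon. A reflection of the polygon divides the nodes that it does not fix into two arcs $A,B$. We call $[A|B]$ an \emph{axis minor}, and the underlying submatrix an \emph{axis matrix}.

\begin{lemma}\label{L:axis}
A circular nonnegative array with positive axis minors is circular positive. Hence, in a connected family of arrays with positive axis minors, all members are circular positive as soon as one is.
\end{lemma}

\begin{proof}
Two disjoint arcs of equal size are exchanged by a reflection. Their circular minor is therefore a principal minor of an axis matrix, and it is positive by (T1). Now apply (T2) to $\Lambda_{A,B}$ for all complementary arcs $A,B$, with $B$ in reverse order. For the second statement, the circular positive members form an open and closed subset of the family.
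\end{proof}

\section{Pinched networks}\label{S:pinch}

\subsection{Coordinates}
Let $n=2h\ge4$, and consider arrays $\Lambda$ on the circularly ordered nodes
\[
p,\ 1,\dots,h,\ q,\ h+1,\dots,n .
\]
Write $L$ for the restriction of $\Lambda$ to $\{1,\dots,n\}$, and put $x_j=\Lambda_{pj}$, $y_j=\Lambda_{qj}$ and $t=\Lambda_{pq}$. After $p$ and $q$ are identified, only $L$ and $x+y$ can be measured. Call $L$ \emph{admissible} if it is the restriction of some circular positive $\Lambda$. We fix an admissible $L$ and regard $(x,y,t)$ as variables.

Define pairs $(A_b,B_b)$, for $0\le b\le n$, by
\begin{align*}
A_{2i}&=\{1,\dots,i\}\cup\{h+i+1,\dots,n\}, & B_{2i}&=\{i+1,\dots,h+i\},\\
A_{2i-1}&=A_{2i}\setminus\{i\}, & B_{2i-1}&=B_{2i}\setminus\{h+i\}.
\end{align*}
Put $\Delta_b=[A_b|B_b]>0$. The axis minors of $\Lambda$ are $\Delta_0$ and the $n+1$ minors $[A_b\cup p\,|\,B_b\cup q]$. Taking a Schur complement, we get
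\[
s_b:=\frac{[A_b\cup p\,|\,B_b\cup q]}{\Delta_b}=(-1)^{h+b}\bigl(t-Q_b(x,y)\bigr),\qquad
Q_b(x,y):=x_{B_b}^T\,(L_{A_b,B_b})^{-1}\,y_{A_b}.
\]
The sign comes from the positions of $p$ and $q$, because $A_b\cup B_b$ contains $h$ of the nodes $1,\dots,h$ for even $b$, and $h-1$ of them for odd $b$.

For $1\le b\le n$, let $(A,B)$ be the larger and $(A',B')$ the smaller of the pairs with indices $b-1$ and $b$. Define linear forms
\[
\xi_b=\xi_b(y)=[A\,|\,B'\cup q]/\Delta_{b-1},\qquad \eta_b=\eta_b(x)=[A'\cup p\,|\,B]/\Delta_b .
\]
The smaller pair is obtained by deleting the first row and the last column, or the last row and the first column. Apply the Desnanot--Jacobi identity to $[A\cup p\,|\,B\cup q]$, using this row and column together with $p$ and $q$. It gives
\begin{equation}\label{E:exchange}
\xi_b\eta_b=s_{b-1}+s_b=(-1)^{h+b}\bigl(Q_{b-1}(x,y)-Q_b(x,y)\bigr).
\end{equation}
We allow ourselves to \emph{renormalize}, that is, to multiply $\xi_b$ and divide $\eta_b$ by the same positive number.

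Since $L$ is symmetric, $Q_n(x,y)=Q_0(y,x)$. Summing \eqref{E:exchange} yields
\begin{equation}\label{E:omega}
\sum_{b=1}^n(-1)^b\xi_b(y)\eta_b(x)=(-1)^h\bigl(Q_0(x,y)-Q_0(y,x)\bigr).
\end{equation}
The right side is a nondegenerate skew-symmetric form. So $\xi$ and $\eta$ are linear automorphisms of $\R^n$, and
\[
E\eta(v)=\Omega\,\xi(v)\qquad(v\in\R^n)
\]
for an invertible skew-symmetric matrix $\Omega$. We call $\Omega$ \emph{admissible} if it arises in this way, for some admissible $L$ and some normalization.

The map $(x,y,t)\mapsto(\xi,\eta,s)$ is a diffeomorphism onto the set defined by the equations $\xi_b\eta_b=s_{b-1}+s_b$. The \emph{pattern} of a point $(\xi,\eta,s)\ge0$ of this set is the list of its vanishing coordinates.

\begin{prop}\label{P:coords}\
\begin{enumerate}
\item[(a)] The array $\Lambda$ is circular nonnegative if and only if $\xi,\eta,s\ge0$. It is circular positive if and only if $\xi,\eta,s>0$.
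\item[(b)] For circular nonnegative $\Lambda$, the ranks of the cut matrices depend only on the pattern.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The conditions are necessary because the coordinates are positive multiples of circular minors. The set $\xi,\eta,s>0$ is connected, being parametrized by $(\xi,s)$, and the axis minors are positive on it. It contains a circular positive array, so by Lemma \ref{L:axis} it consists of such arrays. Every nonnegative point is a limit of positive ones: add $\delta$ to each $s_b$, and increase $\xi_b$ and $\eta_b$ equally to restore the equations.

(b) Suppose that the cut does not have $p$ and $q$ on opposite sides. Then one of its arcs lies in $\{1,\dots,h\}$ or in $\{h+1,\dots,n\}$, and the other arc contains the other of these two sets. The cut matrix has full rank, since $L$ is admissible.

Otherwise, the gap of the cut on the side of $1,\dots,h$ is a gap of some pair $(A_{b_1}\cup p,B_{b_1}\cup q)$. The other gap belongs to a pair with some index $b_2$. Suppose $b_1\le b_2$. The cut is then $(A\cup p,B\cup q)$, where $A=\bigcap A_b$ and $B=\bigcup B_b$ over $b_1\le b\le b_2$. The rows in $A$ are independent.

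Write $Q_b(x,y)=\alpha_b\cdot y$. Here $\alpha_b$ is the unique vector supported on $A_b$ with $\alpha_b^TL=x^T$ on $B_b$. Row $p$ is a combination of the rows in $A$ exactly when these vectors $\alpha_b$ coincide and $\alpha_b\cdot y=t$. By \eqref{E:exchange}, this means that $\eta_b=0$ for $b_1<b\le b_2$ and $s_{b_1}=0$. The case $b_1\ge b_2$ is the same, with columns and $\xi$ in place of rows and $\eta$.
\end{proof}

\subsection{Passing to the surface}
Choose disjoint arcs $\gamma_1,\dots,\gamma_d$ that cut $\Sigma$ into a disk, where $d=1-\chi(\Sigma)\ge1$. Let $p_i,p_i'$ be the endpoints of $\gamma_i$, and write $p=p_1$. In the disk, $p$ has two copies, which we call $p$ and $q$. Place nodes $1,\dots,n$ on $\partial\Sigma$ so that the circular order in the disk is the one used above. The nodes on $\Sigma$ are $1,\dots,n$ and all the $p_i,p_i'$.

Given $v\in\R^n$, define an array $M$ on these nodes by
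\[
M_{jk}=L_{jk},\qquad M_{pj}=v_j,\qquad M_{p_ip_i'}=1\qquad(1\le j,k\le n,\ 1\le i\le d),
\]
with all other entries zero. Put $\kappa=\Omega\xi(v)$. As $v$ varies, $\kappa$ takes every value in $\R^n$. The condition $x+y=v$ is equivalent to $\Omega\xi(y)+E\eta(x)=\kappa$. Let $X(\Omega,\kappa)$ be the solution set of \eqref{E:intro}.

\begin{prop}\label{P:surface}\
\begin{enumerate}
\item[(a)] The array $M$ is the response of a network in $\Sigma$ if and only if $X(\Omega,\kappa)$ is nonempty.
\item[(b)] For each pattern one can compute, in polynomial time, a critical graph $H$ in $\Sigma$ such that $F(H,M)$ is diffeomorphic to the set of points of $X(\Omega,\kappa)$ with that pattern.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{P:coords} and Theorem \ref{T:disk}, the arrays $\Lambda$ that restrict to $L$ and have a given pattern are exactly the responses restricting to $L$ of one critical graph $G$. Draw $G$ in the disk, glue, and add the arcs $\gamma_i$ as edges. Call the result $H$. A choice of conductances on $H$ has response $M$ exactly when the arcs have conductance $1$ and the response of $G$ restricts to $L$ and satisfies $x+y=v$. This gives the diffeomorphism in (b), and the ``if'' part of (a).

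The universal cover of $\Sigma$ is a tree of copies of the disk. Each lift of $\gamma_i$ with $i\ge2$ is an isolated edge. Every other wire is a wire of one copy of $G$, possibly prolonged through the midpoints of lifts of $\gamma_1$. At such a midpoint it crosses a wire of the adjacent copy and then ends. Hence $H$ is critical.

Now let any network in $\Sigma$ have response $M$. It contains a simple path from $p_i'$ to $p_i$ through no other node, for each $i$. The zero entries of $M$ show that these paths are disjoint. Delete all edges and interior vertices that can be reached, without passing through another node, from one of the $p_i'$ or from a $p_i$ with $i\ge2$. This changes only the entries $M_{p_ip_i'}$, and what remains is disjoint from the interiors of the paths.

Cut $\Sigma$ along the paths. Since $\Sigma$ is oriented, the boundary of the result is traced by following $\partial\Sigma$ and jumping between $p_i$ and $p_i'$. It is therefore a single circle, with the same order of nodes as before. The cut surface is thus connected and has Euler characteristic $1$, so it is a disk. The remaining network gives a circular nonnegative $\Lambda$ that restricts to $L$ and has $x+y=v$. By Proposition \ref{P:coords}, this is a point of $X(\Omega,\kappa)$.
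\end{proof}

\begin{remark}\label{R:cover}
On the cylinder, the universal cover of $H$ is a chain of copies of $G$ joined at nodes, together with the lifts of $\gamma_1$. So the universal response matrix contains all of $\Lambda$, and it determines the conductances. Local moves and electrical $R$-matrices preserve the universal response matrix \cite[Section 5.1]{LP}. They therefore never relate two different points of $F(H,M)$.
\end{remark}

\section{Admissible matrices}\label{S:adm}

\subsection{Recovering $L$ from $\Omega$}
For an interval $I$, write $\Omega_I$ for the principal submatrix indexed by $I$.

\begin{lemma}\label{L:inverse}
Let $\Omega$ be admissible.
\begin{enumerate}
\item[(a)] For even $b$, the matrices $\Omega_{[1,b]}$ and $\Omega_{[b+1,n]}$ are invertible.
\item[(b)] If $\Omega$ is rational, one can compute in polynomial time a rational admissible $L$, together with forms $\xi,\eta$, that gives rise to it.
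\end{enumerate}
\end{lemma}

\begin{proof}
(a) A null vector of $\Omega_{[1,b]}$ corresponds to a vector $v$ with $\xi_c(v)=0$ for $c>b$ and $\eta_c(v)=0$ for $c\le b$. By \eqref{E:exchange}, for all $w$ we have
\[
Q_b(w,v)=Q_n(w,v)=Q_0(v,w)=Q_b(v,w).
\]
The left side depends only on $w_{B_b}$, and the right side only on $w_{A_b}$. So both vanish identically. As $A_b\cup B_b=\{1,\dots,n\}$, this forces $v=0$. The argument for $\Omega_{[b+1,n]}$ is symmetric.

(b) Use $\xi$ as coordinates on $\R^n$, so that $\eta=E\Omega\xi$ is known. We first locate the standard basis. Let $1\le j\le h$. Then $j\notin A_b$ for $b\le 2j-1$, and $j\notin B_b$ for $b\ge2j-1$. By \eqref{E:exchange}, $\xi_c(e_j)=0$ for $c<2j$ and $\eta_c(e_j)=0$ for $c\ge2j$. So $\xi(e_j)$ lies in the kernel of $\Omega_{[2j,n]}$, which is a line by (a). Likewise $\xi(e_{h+j})$ spans the kernel of $\Omega_{[1,2j-1]}$.

This determines each $e_j$ up to a scalar. Rescaling the $e_j$ by positive numbers multiplies the rows and columns of $L$ by positive numbers, and preserves admissibility and $\Omega$. By Proposition \ref{P:coords}, the vector $y$ with $\xi(y)=(1,\dots,1)$ has positive entries. We may therefore fix the scalars by requiring that this vector be $\sum e_j$.

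Now $Q_0$ is read off from one block of \eqref{E:omega}, and every $Q_b$ follows from \eqref{E:exchange}. Inverting gives the matrices $L_{A_b,B_b}$, which together contain all entries of $L$.
\end{proof}

\subsection{A semigroup action}

\begin{prop}\label{P:semigroup}
If $\Omega$ is admissible, then so is $P^T\Omega P$ whenever $P$ is a positive diagonal matrix or a TN upper unitriangular matrix.
\end{prop}

\begin{proof}
The diagonal case is a renormalization. By (T3), it remains to treat $P=I+c\,e_be_{b+1}^T$ with $c\ge0$. We deform $\Lambda$ using a real parameter $a$.
\begin{itemize}
\item If $b=2i$, subtract $a$ from $\Lambda_{i,i+1}$.
\item If $b=2i-1$, subtract $a\Lambda_{ji}\Lambda_{ik}$ from $\Lambda_{jk}$ for all $j,k\ne i$.
\end{itemize}
The new $L$ depends only on $L$ and $a$. The variables $(x,y,t)$ undergo an invertible change, in which $x$ and $y$ are transformed by the same linear map. We continue to use the old variables as coordinates.

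Every axis matrix except the one with index $b$ is unchanged, or is modified by adding multiples of row or column $i$ to the others. So $\Delta_{b'}$ and $s_{b'}$ are unchanged for $b'\ne b$.

The axis matrix with index $b$ changes by $-a\,uw^T$. For even $b$ we have $u=e_i$ and $w=e_{i+1}$. For odd $b$, the vectors $u$ and $w$ are restrictions of column $i$ and row $i$ of $\Lambda$. Put $K=L_{A_b,B_b}$ and $\rho=w_{B_b}^TK^{-1}u_{A_b}$. Then $\Delta_b$ is multiplied by $1-\rho a$, and $t-Q_b$ decreases by
\[
\frac a{1-\rho a}\,\bigl(u_p-x_{B_b}^TK^{-1}u_{A_b}\bigr)\bigl(w_q-w_{B_b}^TK^{-1}y_{A_b}\bigr).
\]
By Cramer's rule, the two factors in parentheses are nonzero multiples of $\eta_b$ and $\xi_{b+1}$. Hence $s_b$ becomes
\[
s_b'=s_b-c(a)\,\eta_b\,\xi_{b+1},\qquad c(a)=\frac{\gamma a}{1-\rho a},
\]
for a constant $\gamma\neq0$. The equations $\xi'_{b'}\eta'_{b'}=s'_{b'-1}+s'_{b'}$ continue to hold if we set
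\[
\xi_b'=\xi_b-c(a)\,\xi_{b+1},\qquad \eta_{b+1}'=\eta_{b+1}-c(a)\,\eta_b
\]
and keep the other coordinates.

The set of $(a,x,y,t)$ with $\rho a<1$ and $\xi',\eta',s'>0$ is connected, and all axis minors are positive on it. By Lemma \ref{L:axis} it consists of circular positive arrays. So the new $L$ is admissible whenever $\rho a<1$. Its forms are $\xi',\eta'$ up to renormalization, because a product of two linear forms determines its factors up to scalars. For $c=c(a)$ we have $\xi=P\xi'$ and $E\eta'=P^TE\eta$. The new matrix is thus $P^T\Omega P$.

It remains to see that $c(a)$ takes every nonnegative value. This is clear if $\rho=0$. Otherwise $c(a)\to\pm\infty$ as $a$ moves from $0$ to $1/\rho$. Suppose that the limit is $-\infty$, and start from a circular positive $\Lambda$. Along the way $c(a)\le0$, so $\xi',\eta',s'$ stay positive. The array at $a=1/\rho$ is therefore circular nonnegative. Its axis minor $(1-\rho a)\Delta_b s_b'$ has a positive limit, and its other axis minors are unchanged. By Lemma \ref{L:axis} it is circular positive. But its minor $[A_b|B_b]$ is zero, a contradiction.
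\end{proof}

\subsection{Limits}
From now on all data are rational. Each construction below uses a bounded number of rounds of linear algebra on matrices of polynomial size, so it produces numbers of polynomial length. For the same reason, every constant in an $O(\cdot)$ is at most exponential in a polynomial of the length of the data. A parameter that must be small compared with earlier choices can likewise be taken of polynomial length.

Two subspaces of equal dimension are \emph{$\epsilon$-close} if their orthogonal projections differ by at most $\epsilon$ in norm. Put $\Gamma(\Omega)=\{(\xi,\eta):\Omega\xi+E\eta=0\}$.

\begin{lemma}\label{L:limit}
Given a nonnegative subspace $U\subset\R^n$ of even dimension and $\epsilon>0$, one can compute an admissible $\Omega$ such that $\Gamma(\Omega)$ is $\epsilon$-close to $U^\perp\times EU$.
\end{lemma}

\begin{proof}
Let $r=\dim U$. Take $P$ from Lemma \ref{L:flag}, with first $r$ rows spanning $UG_\tau$. Let $\Theta$ be one admissible matrix, for instance the one obtained from unit conductances on a critical graph with antipodal pairing. Put $D=\operatorname{diag}(\delta^{-1}I_r,\delta I_{n-r})$. Then $\Omega=P^TD\Theta DP$ is admissible by Proposition \ref{P:semigroup}.

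In the coordinates $\zeta=P\xi$ and $\chi=-P^{-T}E\eta$, split into blocks of sizes $r$ and $n-r$, the space $\Gamma(\Omega)$ is given by
\[
\Theta_{11}\zeta_1=\delta^2(\chi_1-\Theta_{12}\zeta_2),\qquad \chi_2-\Theta_{21}\zeta_1=\delta^2\Theta_{22}\zeta_2 .
\]
The block $\Theta_{11}$ is invertible by Lemma \ref{L:inverse}. As $\delta\to0$, the space therefore tends to $\{\zeta_1=0,\ \chi_2=0\}=(UG_\tau)^\perp\times E(UG_\tau)$. Since $G_\tau\to I$, it suffices to choose $\tau$ small and then $\delta$ small.
\end{proof}

In Lemma \ref{L:limit}, the constraints on $\xi$ determine those on $\eta$. To choose them independently, we add a block of coordinates in which both $\xi$ and $\eta$ will be forced to be tiny. We call it the \emph{clamp}. For $n=\beta+g$ with $\beta$ and $g$ even, write $\xi=(\xi^-,\xi^+)$ and $\eta=(\eta^-,\eta^+)$, where the first $\beta$ coordinates form the clamp.

\begin{prop}\label{P:clamp}
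Let $N,N'\subset\R^{g/2}$ be nonnegative subspaces of odd dimension. There are an even number $\beta\ge2$ and vectors $\lambda,\mu\in\R_{>0}^\beta$ with the following property. For every $\epsilon>0$ one can compute $\delta\in(0,\epsilon)$ and an admissible $\Omega$ such that, in the coordinates $\hat\xi=\xi^-/\delta$, $\hat\eta=\eta^-/\delta$, $\xi^+$, $\eta^+$, the space $\Gamma(\Omega)$ is $\epsilon$-close to
\[
\Gamma_0=\{\lambda\cdot\hat\xi=0,\quad \mu\cdot\hat\eta=0,\quad \xi^+\in E\dup N,\quad \eta^+\in E\dup N'\}.
\]
\end{prop}

\begin{proof}
Extend $N$ and $N'$ to nonnegative complete flags $(N_j)$ and $(N'_j)$. For $j\le g/2$ put
\[
U_j=\dup N'_j,\qquad U_{g-j}=(E\dup N_j)^\perp .
\]
The two definitions agree at $j=g/2$, and they give a nonnegative complete flag in $\R^g$. Let $P$ be the matrix of Lemma \ref{L:flag} for this flag and a parameter $\tau$.

Put $r_1=\dim N'$, $r_2=g-\dim N$ and $\beta=r_2-r_1+2$. Let $U^0\subset\R^\beta\times\R^g$ be spanned by
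\[
e_1^-,\qquad e_j^+\quad(1\le j\le r_1),\qquad e^-_{2+j}\pm e^+_{r_2+1-j}\quad(1\le j\le r_2-r_1).
\]
The supports of these vectors are disjoint and noncrossing. Choose each sign to be $(-1)^k$, where $k$ is the number of spanning vectors supported strictly between the two coordinates. Then $U^0$ is nonnegative. Let $T=G_{1/2}$, of size $\beta$. The subspace $U=U^0(T\oplus P)$ is nonnegative, and its dimension $r_2+1$ is even.

We describe $U^\perp\times EU$ in the coordinates
\[
\zeta^-=T\xi^-,\qquad \zeta^+=P\xi^+,\qquad \chi^-=T^{-T}E\eta^-,\qquad \chi^+=P^{-T}E\eta^+ .
\]
Two of its equations are $\zeta^-_1=0$ and $\chi^-_2=0$. By (T4), these read $\lambda\cdot\xi^-=0$ and $\mu\cdot\eta^-=0$ with $\lambda,\mu>0$. The other equations set each $\zeta^+_j$ with $j\le r_2$, and each $\chi_j^+$ with $j>r_1$, equal to a linear function of $(\xi^-,\eta^-)=\delta(\hat\xi,\hat\eta)$.

As $\delta\to0$, these other equations become $\xi^+\perp U_{r_2}G_\tau$ and $E\eta^+\in U_{r_1}G_\tau$. As $\tau\to0$, the resulting space tends to $\Gamma_0$. So we choose $\tau$ small, then $\delta$ small, and finally apply Lemma \ref{L:limit} to $U$ with an accuracy that is small compared with $\delta$.
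\end{proof}

\section{Simulating quadratic systems}\label{S:sim}

\subsection{The simulation theorem}
A \emph{quadratic system} is a list $f=(f_1,\dots,f_m)$ of rational polynomials in $z=(z_1,\dots,z_k)$, together with a set $J\subset\{1,\dots,m\}$. Each polynomial is given in the form
\[
f_j=c_j+\ell_j''-\ell_j\ell_j',
\]
where $c_j$ is a constant and $\ell_j,\ell_j',\ell_j''$ are linear forms. We require that the polynomials $1\pm z_i$ occur among the $f_j$ with $j\notin J$. Let $C=[-2,2]^k$. For any list $\tilde f$ of $m$ functions on $C$, put
\[
Z(\tilde f)=\{z\in C:\ \tilde f_j(z)=0\text{ for }j\in J,\quad \tilde f_j(z)>0\text{ for }j\notin J\}.
\]

\begin{theorem}\label{T:sim}
Given a quadratic system and a rational $\epsilon>0$, one can compute in polynomial time a critical graph $H$ in $\Sigma$ and a rational array $M$ with the following properties.
\begin{enumerate}
\item[(a)] If $M$ is the response of any network in $\Sigma$ with the same nodes as $H$, then some $z\in C$ satisfies $f_j(z)\ge-\epsilon$ for all $j$.
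\item[(b)] The set $F(H,M)$ is diffeomorphic to $Z(\tilde f)$, for smooth functions $\tilde f_j$ on $C$ such that $\tilde f_j-f_j$ and its partial derivatives of order at most $4$ are bounded by $\epsilon$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Linear relations}
A nonnegative subspace is very special, but the intersection of two of them need not be.

\begin{lemma}\label{L:wiring}
Let $\phi,\phi':\R^k\to\R^{e}$ be linear maps. There are nonnegative subspaces $N,N'\subset\R^{k+2e}\times\R^{e}$ of dimension $k+e$, and an injective linear map $w$ of arbitrarily small norm, with the following property. The pairs $(u,u')\in N\times N'$ that agree in their first $k+2e$ coordinates are exactly
\[
u=(w(z),\phi(z)),\qquad u'=(w(z),\phi'(z))\qquad(z\in\R^k).
\]
\end{lemma}

\begin{proof}
The kernel of a matrix with positive maximal minors becomes nonnegative when multiplied by $E$. After changing the signs of some coordinates of $\phi$ and $\phi'$, it is thus enough to find $N$ and $N'$ as kernels of such matrices.

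Take a TP matrix $(K\,|\,A\,|\,A')$ with $2e$ rows, whose blocks have $k+2e$, $e$ and $e$ columns. Let $B=(A\phi-A'\phi'\,|\,0)$ have the same size as $K$. For small $\gamma>0$, put
\[
N=\ker(K\,|\,A),\qquad N'=\ker(K+\gamma B\,|\,A').
\]
Suppose that $(w,v)\in N$ and $(w,v')\in N'$, and let $z=\gamma(w_1,\dots,w_k)$. Subtracting the equations gives $Av-A'v'=A\phi(z)-A'\phi'(z)$. Since $(A\,|\,A')$ is invertible, $v=\phi(z)$ and $v'=\phi'(z)$. For every $z$, the equation $Kw=-Av$ determines the other $2e$ coordinates of $w$ uniquely. Finally, we make $w$ small by rescaling the first $k+2e$ coordinates of both subspaces.
\end{proof}

\subsection{The model}\label{SS:model}
Take $e\in\{2m,2m+1\}$ with $k+e$ odd. We refer to the coordinates $1\le a\le k+3e$ in Lemma \ref{L:wiring} as \emph{positions}, and call the first $k+2e$ of them \emph{tied}. Put
\[
\sigma_a=2\sum_{i\le a}(u_i-u_i').
\]
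The remaining positions are assigned to $f_1,\dots,f_m$ in order, with $f_j$ receiving two positions $a(j)-1$ and $a(j)$.

We now choose $\phi$ and $\phi'$, using a small parameter $\theta>0$. For $a=a(j)$, set $u_a=\theta\ell_j$, $u_a'=\theta\ell_j'$ and $u'_{a-1}=0$. Choose the linear form $u_{a-1}$ so that
\[
\tfrac12(\sigma_{a-1}+\sigma_a)=-\theta^2\ell_j''
\]
when $u$ and $u'$ agree in the tied positions. At a leftover position, set $u_a=u_a'=0$. Put $d_{a(j)}=\theta^2c_j$, and $d_a=1/2$ at all other positions. Take $\theta$ and the norm of $w$ so small that all $|u_a|$, $|u_a'|$, $|\sigma_a|$ and $|d_{a(j)}|$ are at most $1/10$ for $z\in C$.

Let $\sigma$ denote the vector of the $\sigma_a$ with $a$ tied. The space $N\times N'$ has dimension $2k+2e$, and its subspace $\sigma=0$ is parametrized by $z$. Extend $z$ linearly to $N\times N'$. Then $(z,\sigma)$ are linear coordinates on $N\times N'$.

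Let $g=6(k+3e)$, and let $\rho>0$ be small. To a point of $N\times N'$ we attach the \emph{model values} $s_0=0$ and
\begin{align*}
s_{6a-5}&=1-\sigma_{a-1}, & s_{6a-4}&=1-d_a+\sigma_{a-1},\\
s_{6a-3}&=d_a-u_au_a'-\tfrac12(\sigma_{a-1}+\sigma_a), & s_{6a-2}&=1-d_a+\sigma_a,
\end{align*}
\[
(s_{6a-1},s_{6a})=\begin{cases}(\rho-\sigma_a,\ \sigma_a)&\text{if $a$ is tied,}\\ (\frac12-\sigma_a,\ \frac12+\sigma_a)&\text{otherwise,}\end{cases}
\]
\[
(\xi_{6a-3},\xi_{6a-2})=(1-u_a,\,1+u_a),\qquad(\eta_{6a-3},\eta_{6a-2})=(1+u_a',\,1-u_a').
\]
For every other $b\in[1,g]$, the sum $s_{b-1}+s_b$ is a positive constant. We take it as $\eta_b$ and put $\xi_b=1$. Direct substitution shows that $\xi_b\eta_b=s_{b-1}+s_b$ for all $1\le b\le g$.

When $\sigma=0$, we have
\begin{equation}\label{E:model}
s_{6a}=0\quad(a\text{ tied}),\qquad s_{6a(j)-3}=\theta^2f_j(z).
\end{equation}
If also $z\in C$, then all other model values with $b\ge1$ are at least $\min(\rho,1/4)$.

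Pad $N$ and $N'$ with zeros, so that position $a$ becomes coordinate $3a-1$ of $\R^{g/2}$. The model values of $(\xi,\eta)$ then form a translate of $E\dup N\times E\dup N'$. Let $(\xi^0,\eta^0)$ be their value at $u=u'=0$.

\subsection{Proof of Theorem \ref{T:sim}}\label{SS:simproof}
Choose $\rho$ small compared with $\epsilon$, and then $\epsilon_1$ small compared with $\rho$. The implied constants below depend on neither. Apply Proposition \ref{P:clamp} to $N$ and $N'$ with accuracy $\epsilon_1$, and write $\Gamma$ for $\Gamma(\Omega)$ in the rescaled coordinates. We shift the indices by the even number $\beta$, so that the clamp has indices $b\le0$ and the model has indices $1,\dots,g$.

Choose $\kappa$ so that the solution set of $\Omega\xi+E\eta=\kappa$ is $v^0+\Gamma$, where
\[
v^0=(\hat\xi,\hat\eta,\xi^+,\eta^+)=(e_1/\lambda_1,\ e_2/\mu_2,\ \xi^0,\ \eta^0).
\]
Lemma \ref{L:inverse} computes $L$ from $\Omega$. Together with $\kappa$, this gives the array $M$ of Proposition \ref{P:surface}.

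\emph{Proof of (a).} By Proposition \ref{P:surface}, we may take a point of $X(\Omega,\kappa)$. The linear form
\[
\lambda\cdot\hat\xi+\mu\cdot\hat\eta+\sum_{b=1}^g(\xi_b+\eta_b)
\]
has positive coefficients and vanishes on $\Gamma_0$. Since $\Gamma$ is $\epsilon_1$-close to $\Gamma_0$, the nonnegative points of $v^0+\Gamma$ have norm $O(1)$. So our point has $(\xi^+,\eta^+)$ within $O(\epsilon_1)$ of the model values at some $(z,\sigma)=O(1)$. Moreover $0\le s_0\le\xi_0\eta_0=O(\delta^2)$. By the recursion $s_b=\xi_b\eta_b-s_{b-1}$, every $s_b$ with $b\ge0$ is within $O(\epsilon_1)$ of its model value.

For tied $a$, the inequalities $s_{6a-1},s_{6a}\ge0$ now give $|\sigma_a|\le2\rho$. By \eqref{E:model} it follows that $f_j(z)\ge-O(\rho)$ for all $j$. The polynomials $1\pm z_i$ show that $z\in C$. This proves (a).

\emph{Proof of (b).} Consider the following pattern.
\begin{itemize}
\item In the clamp, only $\hat\xi_1$ and $\hat\eta_2$ are nonzero. Thus $s_b=0$ for $b\le0$.
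\item For $b\ge1$, all $\xi_b$ and $\eta_b$ are positive. The vanishing $s_b$ are the $s_{6a}$ with $a$ tied and the $s_{6a(j)-3}$ with $j\in J$.
\end{itemize}
No two consecutive $s_b$ with $b\ge0$ vanish, so this is the pattern of a solution of the equations $\xi_b\eta_b=s_{b-1}+s_b$. Let $H$ be the graph that Proposition \ref{P:surface} assigns to it.

Let $W$ be the subspace on which all coordinates of $\hat\xi,\hat\eta$ other than $\hat\xi_1,\hat\eta_2$ vanish. It contains $v^0$ and is transverse to $\Gamma_0$, and $\Gamma_0\cap W=E\dup N\times E\dup N'$. Hence $(v^0+\Gamma)\cap W$ has a rational affine parametrization by $(z,\sigma)$ that sends the origin to $v^0$. Its coefficients are within $O(\epsilon_1)$ of those of the model. With $s_0=0$, each $s_b$ becomes a polynomial of degree at most $2$ in $(z,\sigma)$, again with coefficients within $O(\epsilon_1)$ of the model. By the estimates in the proof of (a), every point of $X(\Omega,\kappa)$ with our pattern has $z\in C$ and $|\sigma|\le1$.

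The equations $s_{6a}=0$ for tied $a$ have the form $\sigma=\Psi(z,\sigma)$, where $\Psi$ is a polynomial map with coefficients $O(\epsilon_1)$. For $z\in C$, the contraction principle gives a unique solution $\sigma(z)$ with $|\sigma|\le 1$. It is smooth, and its $C^4$ norm is $O(\epsilon_1)$. Define
\[
\tilde f_j(z)=\theta^{-2}s_{6a(j)-3}(z,\sigma(z)).
\]
By \eqref{E:model}, $\tilde f_j$ is within $O(\epsilon_1)$ of $f_j$ in $C^4$. All the other coordinates that the pattern requires to be positive are positive for every $z\in C$, because $\epsilon_1$ is small compared with $\rho$. So the points with our pattern are parametrized by $Z(\tilde f)$, and Proposition \ref{P:surface} completes the proof. \qed

\section{The inverse problem on a surface}\label{S:proofs}

\subsection{Satisfiability}

\begin{proof}[Proof of Theorems \ref{T:recognition} and \ref{T:recovery}(b)]
Take a formula in conjunctive normal form with $k$ variables, none repeated within a clause. We form a quadratic system. Its equations are $z_i^2-\frac14=0$. Its inequalities are $1\pm z_i>0$ and, for each clause with $w$ literals,
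\[
\sum\pm z_i+\frac{w-1}2>0 .
\]
The sum runs over the literals of the clause, with a minus sign for the negated ones. At a point of $\{\pm\frac12\}^k$, read as a truth assignment, the left side is at least $\frac12$ if the clause is satisfied and equals $-\frac12$ otherwise. Apply Theorem \ref{T:sim} with $\epsilon=1/(100k)$.

The perturbed equations read $z_i=\pm(\frac14+f_i-\tilde f_i)^{1/2}$. By the contraction principle they have exactly one solution for each choice of signs, and it lies within $4\epsilon$ of the corresponding point of $\{\pm\frac12\}^k$ in each coordinate. This solution satisfies the perturbed inequalities exactly when the assignment satisfies the formula. Hence $|F(H,M)|$ is the number of satisfying assignments.

Conversely, suppose that $M$ is the response of any network in $\Sigma$. The point $z$ of Theorem \ref{T:sim}(a) has $|z_i|\ge\frac12-4\epsilon$ for all $i$. If the signs of $z$ violated a clause, its polynomial would be at most $-\frac12+4k\epsilon<-\epsilon$. So the formula is satisfiable. This proves Theorem \ref{T:recognition}.

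For uniqueness, introduce a new variable $z_0$, add it to every clause, and add the clauses $\neg z_0\vee z_i$. This increases the number of satisfying assignments by exactly one. The conductances are then unique if and only if the original formula is unsatisfiable.
\end{proof}

\subsection{Manifolds}

\begin{proof}[Proof of Theorem \ref{T:universal}]
Embed $Y$ in $(-\frac12,\frac12)^l$, with $l$ so large that the normal bundle is trivial. Coordinates on a tubular neighborhood and a defining function for $\partial Y$ give smooth functions $R_0,\dots,R_c$ on $[-1,1]^l$ such that
\[
Y=\{R_0\ge0,\ R_1=\dots=R_c=0\},\qquad \partial Y=Y\cap\{R_0=0\}.
\]
Here $dR_1,\dots,dR_c$ are independent along $Y$, and $dR_0,\dots,dR_c$ are independent along $\partial Y$. By compactness and Ehresmann's theorem, a $C^1$-small perturbation of such a system has the same properties and defines a diffeomorphic manifold. So we may assume that the $R_i$ are rational polynomials in $v=(v_1,\dots,v_l)$.

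Introduce a variable $z_\alpha$ for each nonconstant monomial $v^\alpha$ up to the largest degree that occurs. For each $\alpha$ with $|\alpha|\ge2$, impose one equation
\begin{equation}\label{E:monomial}
z_\alpha-z_{\alpha-e_i}z_{e_i}=0 .
\end{equation}
The $R_i$ become affine functions of $z$. Add the conditions $R_0>0$, $R_1=\dots=R_c=0$ and $1\pm z_\alpha>0$. This quadratic system defines a copy of the interior of $Y$, and with weak inequalities it defines a copy of $Y$. The same independence conditions hold, and the inequalities $1\pm z_\alpha>0$ are strict on all of $Y$. So for small $\epsilon$, the set $Z(\tilde f)$ of Theorem \ref{T:sim} is diffeomorphic to the interior of $Y$.
\end{proof}

\subsection{The existential theory of the reals}
The error in Theorem \ref{T:sim} is exponentially small, while $\exists\R$-hardness requires much greater precision. We obtain it by making the simulation exact to third order at one point, and dominating the remaining error by a quartic penalty.

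\begin{proof}[Proof of Theorem \ref{T:recovery}(a)]
The problem lies in $\exists\R$, with the conductances and the interior voltages as unknowns. For hardness we start from the following problem: given rational quadratic forms $q_1,\dots,q_r$ in $v=(v_1,\dots,v_l)$, decide whether they are simultaneously positive somewhere. It is $\exists\R$-hard, because it includes the realizability of simple order types in the plane \cite{Mn,Mat}.

Use variables $z_\alpha$ for $1\le|\alpha|\le4$, and list a quadratic system in the following order.
\begin{itemize}
\item First come the equations \eqref{E:monomial}.
\item Next, for each $j=1,\dots,r$, comes a group of inequalities. It begins with $1-z_\alpha>0$ for all $1\le|\alpha|\le3$, written with $\ell=z_\alpha$ and $\ell'=0$. It ends with $h_j>0$, where $h_j$ is the affine function of $z$ that represents $q_j(v)-|v|^4$.
\item Last come the inequalities $1\pm z_\alpha>0$.
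\end{itemize}
Carry out the construction of Section \ref{SS:simproof}, with $\epsilon_1$ small.

At the origin of the parametrization the model values are exact, so the perturbed equations hold at $z=0$. The equations \eqref{E:monomial} are triangular. Hence, over the cube $|v_i|\le1.1$ with $v_i=z_{e_i}$, the perturbed equations define a smooth graph $z=z(v)$. It satisfies $z(0)=0$ and is within $O(\epsilon_1)$ of $(v^\alpha)$ in $C^4$. Every point of $Z(\tilde f)$ lies on this graph. We regard all coordinates $\xi_b,s_b$ as functions of $v$ on it.

Now keep $\Omega$ and $H$ fixed, and change $\kappa$ by adding constants $\gamma_b$ to some coordinates $\eta^0_b$ of $v^0$. We use only indices $b$ belonging to the groups. This leaves $\xi$ unchanged, and it adds
\[
\sum_{b\le b'}(-1)^{b'-b}\gamma_b\,\xi_b
\]
to $s_{b'}$. The groups come after the tied positions and the equations, so the graph is unchanged too. If all $\gamma_b$ are $O(\epsilon_1)$, the estimates of Section \ref{SS:simproof} remain valid.

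In the $j$th group, before the index of $h_j$, there is for each $1\le|\alpha|\le3$ an index with model value $\xi_b=1-\theta v^\alpha$. There is also an index with model value $\xi_b=1$. These model values form a basis of the polynomials of degree at most $3$. We require that, for each $j$, the perturbed function $\tilde h_j$ have Taylor polynomial $q_j$ to order $3$ at $v=0$.

This is a square linear system for the $\gamma_b$ at the chosen indices. Its matrix is within $O(\epsilon_1)$ of a fixed invertible block triangular matrix, and its right side is $O(\epsilon_1)$. Its entries are rational, and they are computed in polynomial time by implicit differentiation at the origin. So it has a solution with $\gamma_b=O(\epsilon_1)$, which we use to define $M$.

The difference between $\tilde h_j$ and $q_j-|v|^4$ now vanishes to order $3$ at the origin, and its $C^4$ norm is $O(\epsilon_1)$. By Taylor's theorem,
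\[
q_j(v)-\tfrac32|v|^4\ \le\ \tilde h_j(v)\ \le\ q_j(v)-\tfrac12|v|^4 .
\]
If all $q_j$ are positive at $v$, then a sufficiently small positive multiple of $v$ satisfies all the perturbed inequalities. Conversely, if all $\tilde h_j(v)$ are positive, then so are all $q_j(v)$. Thus $F(H,M)$ is nonempty exactly when the $q_j$ are simultaneously positive somewhere.
\end{proof}

\begin{remark}
Theorem \ref{T:recognition} is only a lower bound. A surface other than the disk carries arbitrarily large critical graphs with the same nodes, and we do not know whether its response matrices can be recognized by any algorithm. We also do not know whether every compact semialgebraic set, singular or not, is homeomorphic to some $F(H,M)$ on the cylinder.
\end{remark}

\begin{thebibliography}{ABCC}

\bibitem[ABCC]{ABCC} Y.~Alexandr, B.~Burks, S.~Chepuri and P.~Commins, Recovering conductances of resistor networks in a punctured disk, arXiv:1812.01517.

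\bibitem[And]{And} T.~Ando, Totally positive matrices, Linear Algebra Appl. 90 (1987), 165--219.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of canonical bases and totally positive matrices, Adv. Math. 122 (1996), 49--149.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, R\'eseaux \'electriques planaires I, Comment. Math. Helv. 69 (1994), 351--374.

\bibitem[dVGV]{dVGV} Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, R\'eseaux \'electriques planaires II, Comment. Math. Helv. 71 (1996), 144--167.

\bibitem[CIM]{CIM} E.~B.~Curtis, D.~Ingerman and J.~A.~Morrow, Circular planar graphs and resistor networks, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem[CM]{CM} E.~B.~Curtis and J.~A.~Morrow, Inverse Problems for Electrical Networks, World Scientific, 2000.

\bibitem[Ess]{Ess} E.~Esser, On solving the inverse conductivity problem for annular networks, University of Washington REU report, 2000.

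\bibitem[FP]{FP} J.~French and S.~Pan, $2^n$ to $1$ graphs, University of Washington REU report, 2004.

\bibitem[Jek]{Jek} D.~Jekel, Layering $\partial$-graphs and networks, arXiv:1601.00247.

\bibitem[Ken]{Ken} R.~Kenyon, The Laplacian on planar graphs and graphs on surfaces, arXiv:1203.1256.

\bibitem[KW]{KW} R.~Kenyon and D.~Wilson, The space of circular planar electrical networks, arXiv:1411.7425.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Inverse problem in cylindrical electrical networks, arXiv:1104.4998.

\bibitem[LP2]{LP2} T.~Lam and P.~Pylyavskyy, Electrical networks and Lie theory, arXiv:1103.3475.

\bibitem[Lov]{Lov} T.~Lovejoy, Applications of the star-K tool, University of Washington REU report, 2003.

\bibitem[Mat]{Mat} J.~Matou\v{s}ek, Intersection graphs of segments and $\exists\R$, arXiv:1406.2636.

\bibitem[MS]{MS} T.~Miltzow and R.~F.~Schmiermann, On classifying continuous constraint satisfaction problems, Proceedings of FOCS 2021.

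\bibitem[Mn]{Mn} N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[Pin]{Pin} A.~Pinkus, Totally Positive Matrices, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
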